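\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{firstmain}{Theorem \ref{thm:main}}
\newtheorem*{secondmain}{Theorem \ref{thm:baues}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Flips in Aged Hypertriangulations of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study flips in hypertriangulations of $n$ generic points in the plane. For every $k$, we prove that any two level-$k$ hypertriangulations that arise from ordinary triangulations by repeated aging are connected by $O(k^3n)$ flips. This family contains all level-$2$ hypertriangulations, all cross-sections of fine zonotopal tilings, and all hypertriangulations with convex labels. At level $2$, we strengthen connectivity to a positive answer to the generalized Baues problem. Flip-connectivity of \emph{all} hypertriangulations remains open for $3\le k\le n-3$.
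\end{abstract}

\section{Introduction}

Any two triangulations of a finite planar set can be changed into each other by flips, a fact that underlies Lawson's algorithm \cite{Law77}. For subdivisions induced by other projections of polytopes, the analogous statement is fragile. Rambau and Ziegler \cite{RaZi96} disproved it for a projection onto the plane, Santos \cite{San00} for triangulations in six dimensions, and Liu \cite{Liu20} for tilings of generic three-dimensional zonotopes.

\medskip
This paper is about the projection of a hypersimplex onto the plane. Let $A\subseteq\mathbb R^2$ be a set of $n$ points that is \emph{generic}, meaning that no three are collinear. A \emph{level-$k$ hypertriangulation} of $A$ triangulates the convex hull of the $k$-fold sums of the points. Each vertex is labeled by the $k$ points in its sum, and adjacent labels differ in one point \cite{OlSa22}. Edelsbrunner, Garber, Ghafari, Heiss, and Saghafian \cite{EGGHS} introduced four types of flips and proved that they connect the level-$2$ hypertriangulations of every generic set. For $3\le k\le n-3$, connectivity is known for points in convex position \cite{Pos18} and for the coherent hypertriangulations \cite{EGGHS}. We are not aware of further results in this range.

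\medskip
The \emph{aging function} turns the white triangles of one level into the black triangles of the next. We call a hypertriangulation \emph{aged} if it is reached from level $1$ by repeated aging; see Section~\ref{sec:aged}. We call a label $I\subseteq A$ \emph{convex} if $A\cap\conv I=I$. Our main result holds for every point set and every level.

\begin{firstmain}
Let $A\subseteq\mathbb R^2$ be a generic set of $n$ points and $1\le k\le n-1$. Any two aged level-$k$ hypertriangulations of $A$ are connected by at most $2k(k+1)(k+2)n$ flips. Every hypertriangulation whose vertex labels are convex is aged.
\end{firstmain}

All labels are convex if $k\le2$ or if $A$ is in convex position, and coherent hypertriangulations are aged. The theorem thus contains the three results mentioned above, and its proof uses none of them. For fixed $k$, the linear bound is optimal up to a constant factor. The theorem also covers the cross-sections of all fine tilings of the zonotope spanned by the vectors $(a,1)$, $a\in A$. So these sections are flip-connected at every level, although by Liu's theorem the tilings themselves need not be.

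\medskip
Our second result strengthens the level-$2$ theorem in another direction. The \emph{generalized Baues problem} \cite{BKS94} asks whether the poset of all proper subdivisions has the homotopy type of the poset of the coherent ones, which here is a sphere of dimension $n-4$. The answer is positive for $k=1$ \cite{EdRe98} and for points in convex position \cite{OlSa22}. The cases $2\le k\le n-2$ are posed as open in \cite{EGGHS}.

\begin{secondmain}
For every generic set of $n\ge4$ points in $\mathbb R^2$, the poset of proper level-$2$ hypersimplicial subdivisions is homotopy equivalent to the sphere $S^{n-4}$.
\end{secondmain}

We stress that we neither prove nor disprove the flip-connectivity of all level-$k$ hypertriangulations for $3\le k\le n-3$. Corollary~\ref{cor:reduction} reduces this question to a single aging step.

\medskip
Section~\ref{sec:chains} describes hypertriangulations and flips by their boundaries. Section~\ref{sec:aged} introduces aged hypertriangulations and treats convex labels. Section~\ref{sec:flips} proves the main result. Its key step is to draw two consecutive levels in one plane, which gives an order in which a convex hull vertex can be pulled across both. Section~\ref{sec:baues} solves the Baues problem at level $2$, and Section~\ref{sec:end} concludes with open questions.

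\section{Hypertriangulations as Chains}\label{sec:chains}

This section sets up a calculus in which a flip is justified by checking signs. For ordinary triangulations, a similar description is given in \cite{DHSS96}.

\subsection{Level-$k$ Hypertriangulations}

For $I\subseteq A$, write $[I]=\sum_{a\in I}a$, and let $P_k$ be the convex hull of the points $[I]$ with $|I|=k$. We abbreviate $X\cup\{a,b\}$ to $Xab$ and $A\setminus\{p\}$ to $A-p$. Vertices, edges, and triangles always carry their labels.

For distinct $u,v\notin Y$, let $(Y;u,v)$ be the directed edge from $[Yu]$ to $[Yv]$. Its \emph{base} is $Y$, its level is $|Y|+1$, and we set $(Y;v,u)=-(Y;u,v)$. The counterclockwise boundary of $P_k$ is
\[
 \beta_k(A)=\sum (Y;u,v),
\]
where the sum is over the ordered pairs $(u,v)$ for which the set $Y$ of points strictly to the right of the directed line $uv$ has size $k-1$.

A \emph{tile} $t=(X;abc)$ consists of a \emph{base} $X\subseteq A$ and three \emph{corners} $a,b,c\notin X$, listed counterclockwise. It has a \emph{white triangle} at level $|X|+1$, with vertices $Xa,Xb,Xc$, and a \emph{black triangle} at level $|X|+2$, with vertices $Xbc,Xca,Xab$. Every triangle of a hypertriangulation is of one of these two kinds. Write $\tau_j(t)$ for the triangle of $t$ at level $j$, and set $\tau_j(t)=0$ if there is none. Listing the corners clockwise changes the sign of $\tau_j$. The counterclockwise boundaries are
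\begin{equation}\label{eq:boundary}
\begin{aligned}
 \partial\tau_{|X|+1}(t)&=(X;a,b)+(X;b,c)+(X;c,a),\\
 \partial\tau_{|X|+2}(t)&=(Xc;b,a)+(Xa;c,b)+(Xb;a,c).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:chain}
A sum of counterclockwise level-$k$ triangles with non-negative integer coefficients is a hypertriangulation of $A$ if and only if its boundary is $\beta_k(A)$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, the number of triangles that cover a generic point is the winding number of $\beta_k(A)$ around it. This number is $1$ inside $P_k$ and $0$ outside, so the triangles tile $P_k$. Each side of a triangle either belongs to $\beta_k(A)$ or cancels against an equally labeled side of another triangle. Hence, the tiling is edge-to-edge, and the triangles around a vertex agree on its label.
\end{proof}

In particular, hypertriangulations depend only on the orientations of the triples in $A$. We may therefore move the points as long as these orientations are kept. If $k=0$ or $n=2$, we regard the empty sum as the only hypertriangulation.

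\subsection{Flips}

A three-dimensional face of the hypersimplex is a white tetrahedron, an octahedron, or a black tetrahedron. A \emph{flip} replaces the triangles on one side of the projection of such a face by those on the other side. The tetrahedra give the flips of Types I and II in \cite[Section~3]{EGGHS}, and the octahedra give those of Types III and IV.

Fix $k$ and $p\in A$. An edge or a tile is \emph{$p$-free} if $p$ occurs in none of its labels. For a $p$-free edge of level $k$ or $k-1$, set
\[
 C(Y;u,v)=\tau_k(Y;uvp),
\]
and extend $C$ linearly. For a $p$-free tile $t=(X;abc)$ with $k-3\le|X|\le k-1$, set
\begin{equation}\label{eq:flip}
 Z(t)=\tau_k(Xp;abc)-\tau_k(t)+C\partial\tau_k(t)+C\partial\tau_{k-1}(t).
\end{equation}
The triangles in this sum are the faces of the tetrahedron or octahedron whose labels lie between $X$ and $Xabcp$. Each appears once, and \eqref{eq:boundary} gives $\partial Z(t)=0$. So the positive and negative terms of $Z(t)$ are the two sides of this face. Consequently, if $T$ is a hypertriangulation and $T+Z(t)$ has no negative coefficient, then $T+Z(t)$ is a hypertriangulation that differs from $T$ by a flip.

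\section{Aged Hypertriangulations}\label{sec:aged}

This section defines the family in the main theorem and gives a sufficient condition for membership that can be read off the labels.

\subsection{Aging Function}

The aging function maps the white triangle of a tile to its black triangle \cite{Gal18,OlSa22,EGGHS}.

\begin{definition}
A level-$k$ hypertriangulation, $T$, \emph{ages from} a level-$(k-1)$ hypertriangulation, $T'$, if the black triangles of $T$ and the white triangles of $T'$ belong to the same tiles. We call $T$ \emph{aged} if there is a sequence of hypertriangulations $T_1,\ldots,T_k=T$ in which each $T_{j+1}$ ages from $T_j$. Such a sequence is a \emph{tower}, and its \emph{tiles} are those of the white triangles of $T_1,\ldots,T_k$.
\end{definition}

The sections of a fine zonotopal tiling at heights $1,\ldots,k$ form a tower. So do the coherent hypertriangulations defined by one generic height function.

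\subsection{Convex Labels}

The next lemma is known for $k=2$ \cite[Lemma~4.3]{EGGHS} and for points in convex position \cite{Gal18}. We give one proof for the general case.

\begin{lemma}\label{lem:convex}
Let $k\ge2$, and let $T$ be a level-$k$ hypertriangulation whose vertex labels are convex. Then $T$ ages from a hypertriangulation whose vertex labels are convex. Consequently, $T$ is aged.
\end{lemma}

\begin{proof}
We may assume that no two lines spanned by $A$ are parallel. Let $W$ be the sum of the white triangles of the tiles that are black in $T$. We need to fill $\gamma=\beta_{k-1}(A)-\partial W$ with black triangles.

Call the level-$(k-1)$ edge $(Y;b,a)$ the \emph{step} $a\to b$ at the $k$-element set $I=Yab$, and let $\gamma_I$ be the part of $\gamma$ that consists of steps at $I$. By \eqref{eq:boundary}, the boundary of a black triangle of level $k-1$ with corners $abc$ consists of the steps $a\to b\to c\to a$, all at the same set. We claim that each $\gamma_I$ is zero or runs once counterclockwise around a convex polygon with vertices in $I$.

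The steps of $\gamma$ have two sources. A black triangle $(X;abc)$ of $T$ contributes the step $a\to b$ at its vertex $Xab$, and similarly at its other two vertices. The steps at $I$ that come from $\beta_{k-1}(A)$ are those that have the rest of $I$ on their left and $A\setminus I$ on their right. They exist only if $I$ is a vertex of $P_k$. So we may assume that $I$ is a vertex of $T$.

\medskip
Walk counterclockwise around $I$. Each edge leaving $I$ drops a point $i\in I$, adds a point $j\notin I$, and has direction $j-i$. Measure these directions by increasing real angles. Across a white triangle, the dropped point does not change. Across the black triangle $(X;abc)$ with $I=Xab$, the direction turns from $c-a$ to $c-b$, so the dropped point changes from $a$ to $b$. Hence, the steps contributed by the black triangles form a walk. Assign to the step $a\to b$ the angle $\varphi$ of $b-a$, chosen so that the angles of $c-a$ and $c-b$ lie in $(\varphi,\varphi+\pi)$.

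These angles never decrease along the walk. Indeed, suppose the next step, $b\to b'$, has angle $\varphi'<\varphi$. The angle of $c-b$ exceeds $\varphi$. It is less than $\varphi'+\pi$, because this edge comes no later than the edges of the next black triangle. So $c-b$ is a positive combination of $b-a$ and $b-b'$, and $b$ lies inside the triangle $ab'c$. But the vertex $Xac$ of $T$ contains $a,b',c$ and not $b$, contradicting its convexity.

If $I$ is an interior vertex, the walk is closed and the angles increase by $2\pi$ in one round. If $I$ is a vertex of $P_k$, let $\theta_0<\theta_1$ be the angles of its first and last edges. The steps found so far have angles in $(\theta_0-\pi,\theta_1)$. Now rotate an outer normal of $P_k$ at $I$ from angle $\theta_1+\pi/2$ to $\theta_0+3\pi/2$. The point of $I$ that is lowest in this direction moves from the point dropped by the last edge to the point dropped by the first edge. Its moves are exactly the steps at $I$ that come from $\beta_{k-1}(A)$, and their angles increase within $(\theta_1,\theta_0+\pi)$.

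In both cases, $\gamma_I$ is empty or a closed walk whose angles are non-decreasing and gain $2\pi$ in one round. No single turn exceeds $\pi$, since otherwise all steps would point into an open half-plane. So the walk bounds a convex polygon, or it traverses a segment in both directions and cancels. This proves the claim.

\medskip
Triangulate each of these polygons by diagonals, and add the corresponding black triangles to $W$. The sum, $T'$, has boundary $\beta_{k-1}(A)$, so it is a hypertriangulation by Lemma~\ref{lem:chain}, and $T$ ages from it. Each vertex of $T'$ is a vertex of $W$ or of $P_{k-1}$. In the first case, its label is the intersection of two labels of $T$. In the second case, it is cut off from $A$ by a line. Either way it is convex, and induction on $k$ gives a tower.
\end{proof}

\section{Level-$k$ Hypertriangulations}\label{sec:flips}

This section proves the main result. Throughout Sections~\ref{sec:half} and~\ref{sec:pull}, we assume $n\ge3$, we let $T$ be a level-$k$ hypertriangulation that ages from $T'$ (with $T'=0$ if $k=1$), and we let $p$ be a vertex of $\conv A$.

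We put $p$ far above the other points. To do so, take a line through $p$ that has $A-p$ strictly on one side. Send it to infinity by a projective map that keeps orientations and takes $p$ to the upward direction, and then replace $p$ by a sufficiently high point. Now the points of $A-p$ have distinct abscissae, $p$ lies above every line they span, and $uvp$ is counterclockwise exactly when $u$ is to the left of $v$.

\subsection{Halfway Between Two Levels}\label{sec:half}

Let $\mathcal M$ be the set of tiles that have a triangle in $T$ or in $T'$. Since $T$ ages from $T'$, we have $T=\sum_{t\in\mathcal M}\tau_k(t)$ and $T'=\sum_{t\in\mathcal M}\tau_{k-1}(t)$. Each of the two triangulations can be swept from top to bottom. We need one sweep that serves both.

\begin{lemma}\label{lem:order}
The $p$-free tiles in $\mathcal M$ can be ordered so that, whenever the triangles of two of them share an edge in $T$ or in $T'$, the tile above this edge comes first.
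\end{lemma}

\begin{proof}
We slice the tiles at height $k-\frac12$, as done for Delaunay mosaics in \cite{EdOs21}. For $t=(X;abc)\in\mathcal M$, set
\[
 \sigma(t)=\{[X]+\lambda a+\mu b+\nu c \;:\; \lambda,\mu,\nu\in[0,1],\ |X|+\lambda+\mu+\nu=k-\tfrac12\}.
\]
This is a hexagon if $|X|=k-2$ and a triangle otherwise. For an edge $e=(Y;u,v)$ of level $k$ or $k-1$, define the segment $h(e)$ in the same way from $Y,u,v$, and direct it like $e$. The sides of $\sigma(t)$ are obtained by setting one coefficient to $0$ or $1$. Comparing with \eqref{eq:boundary} gives
\[
 \partial\sigma(t)=h\bigl(\partial\tau_k(t)+\partial\tau_{k-1}(t)\bigr).
\]
Hence, the boundaries of the slices add up to $h(\beta_k(A)+\beta_{k-1}(A))$.

This chain is the boundary of the convex polygon formed by the points $\sum_{a\in A}\lambda_a a$ with $\lambda_a\in[0,1]$ and $\sum\lambda_a=k-\frac12$. Indeed, a linear function is maximized along an edge of this polygon exactly when two points of $A$ have the same value and $k-1$ or $k-2$ points have larger values. By the winding number argument of Lemma~\ref{lem:chain}, the slices have disjoint interiors.

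In a finite family of convex polygons with disjoint interiors, some polygon has no other one vertically above it \cite{GuYa80}. Removing such polygons one at a time orders the $p$-free tiles. If $t$ is above and $t'$ is below a shared edge $e$, then $\sigma(t)$ is above and $\sigma(t')$ is below $h(e)$, so $t$ comes first.
\end{proof}

\subsection{Pulling a Vertex}\label{sec:pull}

Write $p*U$ for the result of adding $p$ to all labels in $U$. Let $T/p$ be the sum of
\begin{itemize}
\item the triangles of $T$ that have $p$ in their base, with $p$ deleted from the labels, and
\item the $p$-free triangles of $T'$.
\end{itemize}
Finally, let $K$ be the sum of $C(e)$ over the $p$-free edges $e$ of $\beta_k(A)$ and $\beta_{k-1}(A)$. Note that $K$ does not depend on $T$ or $T'$.

\begin{lemma}\label{lem:pull}
The sum $T/p$ is a level-$(k-1)$ hypertriangulation of $A-p$. Moreover, $T$ can be transformed into $K+p*(T/p)$ using one flip for each $p$-free tile in $\mathcal M$.
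\end{lemma}

\begin{proof}
List the $p$-free tiles as $t_1,\ldots,t_m$ according to Lemma~\ref{lem:order}, and set
\[
 T^{(r)}=T+Z(t_1)+\cdots+Z(t_r).
\]
We show that no $T^{(r)}$ has a negative coefficient, which implies that consecutive ones differ by a flip. By \eqref{eq:flip}, each $p$-free triangle of $T$ is subtracted at most once, and triangles with $p$ in their base are only added.

The remaining triangles have $p$ as a corner. Each is of the form $C(e)$, where $e=(Y;u,v)$ is a $p$-free edge of level $k$ or $k-1$ with $u$ to the left of $v$. Let $U\in\{T,T'\}$ be the hypertriangulation at the level of $e$. Observe that $C(e)$ belongs to $T$ if and only if the white triangle of $(Y;uvp)$ belongs to $U$. For $U=T'$, this is where we use that $T$ ages from $T'$. This white triangle lies above $e$, and every other triangle with side $e$ is $p$-free. The boundary of a triangle contains $+e$ if the triangle lies above $e$, and $-e$ if it lies below. By \eqref{eq:flip}, the coefficient of $C(e)$ in $T^{(r)}$ is therefore $\varepsilon^+-\varepsilon^-$, where
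\begin{itemize}
\item $\varepsilon^+=1$ if $U$ has a triangle above $e$ whose tile is $(Y;uvp)$ or one of $t_1,\ldots,t_r$;
\item $\varepsilon^-=1$ if $U$ has a triangle below $e$ whose tile is one of $t_1,\ldots,t_r$;
\end{itemize}
and $\varepsilon^\pm=0$ otherwise.

Suppose $\varepsilon^-=1$. If $e$ were on the boundary of $U$, then $Y$ would consist of all points above the line $uv$ and would thus contain $p$. So $U$ has a triangle above $e$. Its tile is $(Y;uvp)$, or it is $p$-free and precedes the tile below $e$. In both cases $\varepsilon^+=1$, as required.

\medskip
For $r=m$, the coefficient of $C(e)$ equals that of $e$ in $\partial U$, and no $p$-free triangle is left. Hence, $T^{(m)}=K+p*(T/p)$.

It remains to compute the boundary of $T/p$. The chain $p*\partial(T/p)$ equals $\beta_k(A)-\partial K$, and all its edges have $p$ in their base. So we collect such edges on the right-hand side. Those in $\beta_k(A)$ come from the edges of $\beta_{k-1}(A-p)$ that have $p$ on their right. The white triangles of $K$ contribute none. The black triangle $C(Y;u,v)$ contributes $(Yp;u,v)$ to $-\partial K$, and these terms come from the edges of $\beta_{k-1}(A-p)$ that have $p$ on their left. Hence, $\partial(T/p)=\beta_{k-1}(A-p)$, and Lemma~\ref{lem:chain} applies.
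\end{proof}

\subsection{Flip-connectivity}

Fix points $p_1,p_2,\ldots$ such that each $p_s$ is a convex hull vertex of $A\setminus\{p_1,\ldots,p_{s-1}\}$. With $p=p_1$, define recursively
\[
 T^\circ_k(A)=K+p*T^\circ_{k-1}(A-p),
\]
ending with the empty sum when the level is $0$ or two points are left.

\begin{lemma}\label{lem:canonical}
If $T$ has a tower with $m$ tiles, then $T$ can be transformed into $T^\circ_k(A)$ by at most $3m$ flips.
\end{lemma}

\begin{proof}
Let $T_1,\ldots,T_k=T$ be the tower, and form $T_j/p$ from $T_j$ and $T_{j-1}$. By Lemma~\ref{lem:pull}, the sums $T_2/p,\ldots,T_k/p$ are hypertriangulations of $A-p$. They form a tower. Its tiles are the old tiles with $p$ in their base, with $p$ deleted, together with the old $p$-free tiles whose base has size at most $k-2$. We flip $T$ to $K+p*(T_k/p)$ and continue inductively inside $p*(T_k/p)$.

To count the flips, define the \emph{depth} of a tile $(X;abc)$ in a tower of height $k$ as $k-|X|$. In one round, a tile with $p$ in its base keeps its depth and causes no flip. A tile with corner $p$ disappears and causes no flip. A $p$-free tile causes a flip exactly when its depth is at most $3$. It then loses one unit of depth in any case, and it disappears at depth $0$. So each tile causes at most three flips overall.
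\end{proof}

We bound the number of tiles by a covering argument. For Delaunay heights, the covering numbers below appear in \cite{EGS}.

\begin{lemma}\label{lem:count}
An aged level-$k$ hypertriangulation has at most $k(k+1)n$ white triangles.
\end{lemma}

\begin{proof}
Call $\conv\{a,b,c\}$ the \emph{shadow} of the tile $(X;abc)$. For a point $z$ on no line spanned by $A$, count the white triangles whose shadows contain $z$. The flips \eqref{eq:flip} preserve this count, because the signed shadows of the white triangles in $Z(t)$ are absent or form the boundary of a projected tetrahedron. By Lemma~\ref{lem:canonical}, we may therefore count in $T^\circ_k(A)$.

The white triangles of $K$ correspond to the $p$-free edges $(Y;u,v)$ of $\beta_k(A)$. These edges form a path, and each replaces a point $u$ of the label by a point $v$ that comes later in the angular order around $p$. The shadow $uvp$ can contain $z$ only if the line $pz$ separates $u$ from $v$. Each such edge moves one of the $k$ points of the label across this line, always in the same direction, so there are at most $k$ of them. By recursion, $z$ lies in at most $k+(k-1)+\cdots+1=\binom{k+1}2$ shadows.

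Taking $z$ close to a point $a\in A$, we see that the angles of the shadows at $a$ add up to at most $2\pi\binom{k+1}2$. Each shadow has angle sum $\pi$, and summing over $a$ gives the bound.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A\subseteq\mathbb R^2$ be a generic set of $n$ points and $1\le k\le n-1$. Any two aged level-$k$ hypertriangulations of $A$ are connected by at most $2k(k+1)(k+2)n$ flips. Every hypertriangulation whose vertex labels are convex is aged.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:count}, a tower of height $k$ has at most $\sum_{j=1}^kj(j+1)n=\frac13k(k+1)(k+2)n$ tiles. By Lemma~\ref{lem:canonical}, each of the two hypertriangulations is within $k(k+1)(k+2)n$ flips of $T^\circ_k(A)$. The last claim is Lemma~\ref{lem:convex}.
\end{proof}

For $k=2$, a tower has at most $2n$ tiles of depth $2$ and at most $6n$ of depth $1$. So the graph of all level-$2$ hypertriangulations has diameter at most $20n$.

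\begin{remark}
The dependence on $n$ cannot be improved. Let $n\ge4$ and $k\le n/2$, perturb $A$ so that no four points are cocircular, and consider the coherent hypertriangulations for the heights $\|a\|^2$ and $-\|a\|^2$. They share no triangle, since the base of a tile is the set of points inside the circle through its corners in the first case, and outside this circle in the second. In the first hypertriangulation, every $a\in A$ belongs to some label, namely the $k$ points nearest to a location close to $a$. Since $k\le n/2$, it is also missing from the label of some vertex of $P_k$. So every point is a corner, and there are at least $n/3$ triangles. A flip removes at most four triangles, so the distance is at least $n/12$.
\end{remark}

\subsection{Obstacle for Generalization}

Replacing all labels by their complements exchanges levels $k$ and $n-k$, swaps the colors, and maps flips to flips. Hence, Theorem~\ref{thm:main} also applies to the hypertriangulations that can be aged upward to level $n-1$. Both families contain the coherent hypertriangulations, so they lie in the same component.

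Aging can fail, however. The example in \cite[Example~5.1]{OlSa22} and \cite[Section~4.4]{EGGHS} gives, after complementation, a level-$3$ hypertriangulation that is not aged. Our argument does not cover hypertriangulations for which aging fails in both directions. It does show that one aging step is all that is missing.

\begin{corollary}\label{cor:reduction}
Let $p$ be a vertex of $\conv A$, and suppose the level-$(k-1)$ hypertriangulations of $A-p$ are flip-connected. Then the level-$k$ hypertriangulations of $A$ are flip-connected if and only if each can be flipped into one that ages from a level-$(k-1)$ hypertriangulation.
\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:pull}. For necessity, flip to a coherent hypertriangulation.
\end{proof}

\section{Level-2 Subdivisions}\label{sec:baues}

This section passes from hypertriangulations to all subdivisions. Like Olarte and Santos \cite{OlSa22} in convex position, we compare consecutive levels through the inverse of the aging function. For general point sets, the fibers of this map involve non-convex polygons.

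\subsection{The Baues Poset}

A \emph{cell} of level $k$ is a pair $\langle X,Y\rangle$ with $X\subseteq Y\subseteq A$, $|X|<k<|Y|$, and $|Y\setminus X|\ge3$. It stands for the face of the hypersimplex whose labels lie between $X$ and $Y$. This face projects to a convex polygon whose boundary is $\beta_{k-|X|}(Y\setminus X)$, with $X$ added to all labels.

A \emph{hypersimplicial subdivision} is a set of cells whose polygons tile $P_k$ edge-to-edge with matching labels. As in Lemma~\ref{lem:chain}, this holds exactly when their boundaries add up to $\beta_k(A)$. We write $S\le S'$ if each cell of $S$ is a face of a cell of $S'$. By genericity, the edges of a cell cannot be subdivided, so the refinements of $S'$ are obtained by subdividing its cells independently.

Let $\mathcal B_k(A)$ be the poset of all subdivisions other than the trivial one, $\{\langle\emptyset,A\rangle\}$. Topological statements refer to its order complex. Edelman and Reiner \cite{EdRe98} proved that $\mathcal B_1(A)$ is homotopy equivalent to $S^{n-4}$ for every generic set of $n\ge4$ points in the plane. We also use the following consequence of Quillen's fiber lemma, which is due to Babson; see \cite{StZi93}.

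\begin{lemma}\label{lem:babson}
Let $f\colon P\to Q$ be an order-preserving map of finite posets. Suppose that $f^{-1}(q)$ is contractible for every $q\in Q$, and that $\{y\le x: f(y)=q\}$ is contractible whenever $f(x)\ge q$. Then $f$ is a homotopy equivalence.
\end{lemma}

\subsection{Subdivisions of Polygons}

Let $V$ be a finite generic set. A \emph{region} is a possibly empty union of simple polygons that have their vertices in $V$ and meet only in vertices. Let $\Sigma(R,V)$ be the poset of all families of subsets of $V$, each of size at least $3$, whose convex hulls tile the region $R$. We order it by refinement and do not exclude families with one member. The next lemma is essentially contained in the work of Edelman and Reiner \cite{EdRe98}, whose approach through the cell on a fixed edge we follow. We include a proof of the form we need.

\begin{lemma}\label{lem:polygon}
The poset $\Sigma(R,V)$ is contractible.
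\end{lemma}

\begin{proof}
We use induction on the area. The poset is a product over the polygons of $R$, so let $R$ be one simple polygon, and fix an edge $uv$ of it. Let $\Gamma$ be the simplicial complex of the sets $W\subseteq V\setminus\{u,v\}$ with $\conv(Wuv)\subseteq R$. For a subdivision $S$, let $f(S)$ be the set $W$ such that $Wuv$ is the cell of $S$ on the edge $uv$. This defines an order-preserving map to the poset of non-empty faces of $\Gamma$.

The fiber over $W$ is the poset of subdivisions of the smaller region left by removing $\conv(Wuv)$ from $R$, so it is contractible. Now suppose $f(S)=W'\supseteq W$. The refinements of $S$ in the fiber over $W$ form a product. One factor is $\Sigma(R',W'uv)$, where $R'$ is left by removing $\conv(Wuv)$ from $\conv(W'uv)$. It is contractible by induction, and each of the other factors has a maximum. By Lemma~\ref{lem:babson}, it suffices to show that $\Gamma$ is contractible.

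\medskip
We repeatedly delete a vertex $w$ for which there is another remaining vertex $w'$ that can be added to every face containing $w$. The link of $w$ is then a cone, so the deletion preserves the homotopy type. First delete, in order of decreasing area of $uvw$, the vertices $w$ for which this triangle contains another point $w'\in V$.

Next apply a projective map that sends the line $uv$ to infinity and turns each triangle $uvw$ into the downward quadrant with apex $w$ and sides of slopes $\pm1$. Let $w_1,\ldots,w_m$ be the remaining vertices from left to right. None lies in the quadrant of another, so the segments between them have slopes in $(-1,1)$. Extend the path $w_1\ldots w_m$ by the outer sides of the first and last quadrants.

We claim that the set below this path lies in $R$. Otherwise, the boundary of $R$ enters the triangular gap between the segment $w_iw_{i+1}$ and the quadrants of its endpoints, for some $i$. It cannot cross into these quadrants, so the gap contains a point of $V$. Let $w$ be such a point farthest from the line $w_iw_{i+1}$. Its quadrant lies in $R$ and contains no other point of $V$. So $w$ is a remaining vertex between $w_i$ and $w_{i+1}$, a contradiction.

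If $m\ge2$, choose $i$ so that $w_{i-1}w_i$ has maximum slope, and let $W$ be a face that contains $w_i$ but not $w_{i-1}$. If $W$ has a point to the left of $w_{i-1}$, then $w_{i-1}$ already lies in $\conv(Wuv)$. Otherwise, adding $w_{i-1}$ extends the upper boundary of this convex hull by the edge $w_{i-1}w_i$, so the added part lies below the path. In both cases, $Ww_{i-1}$ is a face, and we delete $w_i$. The new path lies below the old one, so the claim remains true. We repeat until one vertex is left.
\end{proof}

\subsection{Inverse of Aging Function}

At level $2$, call the cells $\langle\emptyset,Y\rangle$ \emph{dark} and the cells $\langle\{a\},Y\rangle$ \emph{light}. For a level-$2$ subdivision $S$, let $D(S)$ be the family of the sets $Y$ that define its dark cells.

\begin{lemma}\label{lem:fiber}
The family $D(S)$ is a level-$1$ subdivision of $A$. For every level-$1$ subdivision $E$, trivial or not, the poset of level-$2$ subdivisions $S$ with $D(S)=E$ is contractible.
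\end{lemma}

\begin{proof}
Refine each cell of $S$ to a hypertriangulation. Black triangles appear only in dark cells. By Lemma~\ref{lem:convex}, the shadows of those in $\langle\emptyset,Y\rangle$ tile $\conv Y$, and the shadows of all of them tile $\conv A$. So the polygons $\conv Y$ with $Y\in D(S)$ tile $\conv A$, and by genericity they do so edge-to-edge.

Given $E$, a subdivision $S$ with $D(S)=E$ is a choice of light cells whose boundaries add up to $\beta_2(A)-\sum_{Y\in E}\beta_2(Y)$. Each edge of level $2$ has a single point as its base, so this condition splits into one condition for each $a\in A$. Fix $a$, and delete it from the labels of the edges with base $\{a\}$.

For $Y\ni a$, let $\capa Y$ be the closure of $\conv Y\setminus\conv(Y-a)$. It is non-empty exactly when $a$ is a vertex of $\conv Y$. The edges of $\beta_2(Y)$ with base $\{a\}$ are the edges of $\conv(Y-a)$ that face $a$. Reversed, and together with the two sides of $\conv Y$ at $a$, they bound $\capa Y$. The sides at $a$ cancel in pairs, so the light cells with base $\{a\}$ must have total boundary
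\[
 \sum_{a\in Y\in E}\partial\capa Y\;-\;\partial\capa A .
\]
The caps in the sum have disjoint interiors, and their union contains $\capa A$. So this chain bounds the set $R_a$ obtained by removing $\capa A$ from their union.

If $a$ is an interior vertex of $E$, then $R_a$ is a star-shaped polygon. If $a$ is a vertex of $\conv A$, then $R_a$ lies between two non-crossing paths that have the same endpoints and are angularly monotone around $a$. Otherwise, $R_a$ is empty. In all cases, $R_a$ is a region with vertices in $A-a$. The fiber is therefore $\prod_{a\in A}\Sigma(R_a,A-a)$, which is contractible by Lemma~\ref{lem:polygon}.
\end{proof}

\begin{theorem}\label{thm:baues}
For every generic set of $n\ge4$ points in $\mathbb R^2$, the poset of proper level-$2$ hypersimplicial subdivisions is homotopy equivalent to the sphere $S^{n-4}$.
\end{theorem}

\begin{proof}
A dark cell can only be a face of a dark cell, so $D$ preserves the order. Moreover, $D(S)$ is trivial exactly when $S$ is. We thus have a map $D\colon\mathcal B_2(A)\to\mathcal B_1(A)$, and its fibers are contractible by Lemma~\ref{lem:fiber}.

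Suppose $D(S)\ge E$. The refinements $S'\le S$ with $D(S')=E$ form a product over the cells of $S$. A light cell may be subdivided arbitrarily, so its factor has a maximum. The factor of a dark cell $\langle\emptyset,Y\rangle$ consists of the level-$2$ subdivisions of $Y$ that map to the restriction of $E$ to $Y$. It is contractible by Lemma~\ref{lem:fiber} applied to $Y$. By Lemma~\ref{lem:babson}, $D$ is a homotopy equivalence, and the theorem of Edelman and Reiner completes the proof.
\end{proof}

By complementation, the same holds at level $n-2$.

\section{Concluding Remarks}\label{sec:end}

We close with the questions left open by our results.

\medskip\noindent\textbf{Beyond aged hypertriangulations.}
The central question is whether all hypertriangulations are flip-connected for $3\le k\le n-3$. By Theorem~\ref{thm:main}, a second component of the flip graph would contain no aged hypertriangulation, and each of its members would have a non-convex label. At level $3$, it would therefore suffice to show that flips can make every vertex label an empty triangle.

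\medskip\noindent\textbf{Flip distance.}
Our upper bound is linear in $n$ and cubic in $k$. We do not know the correct dependence on $k$.

\medskip\noindent\textbf{Generalized Baues problem.}
The problem remains open for $3\le k\le n-3$ unless the points are in convex position. From level $3$ on, the map $D$ has no direct analogue on the whole poset, because aging cannot always be inverted.

\end{document}
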